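\documentclass[aps,prl,onecolumn,amsmath,amssymb,10pt]{revtex4-2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Universal large deviations of spontaneous superfluidity breakdown in synthetic gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a Bose-Einstein condensate is quenched from a single-well to a double-well dispersion, the Kibble-Zurek mechanism predicts how the mean bifurcation delay and the mean vortex number scale with the quench time.
It does not predict how they are distributed.
Here we determine their joint distribution, to leading exponential order, for the nonlinear Gross-Pitaevskii dynamics of a flux ladder with weak initial noise.
We prove that, in an explicit region around the typical outcome, the probability is $\exp(-N_*\Lambda I)$, where $N_*$ is the typical vortex number and $\Lambda$ is the logarithmic amplification of the noise.
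The rate function $I$ has a closed form that is independent of the flux, the tunneling and the interaction.
Its zero gives the Kibble-Zurek laws with exact prefactors.
Near this zero, $I$ is cubic in the deviation of the vortex number and has the power $3/2$ in the excess delay.
The binomial and Poisson laws proposed as universal for Kibble-Zurek defects therefore fail at this transition.
\end{abstract}

\maketitle

\textit{Introduction}.
Synthetic gauge fields allow the lowest band of an atomic Bose-Einstein condensate (BEC) to be deformed continuously from one well into two.
This happens in spin-orbit coupled gases~\cite{Lin}, in shaken lattices~\cite{Parker} and in flux ladders~\cite{Atala,Wei}.
As the minimum splits, the Landau critical velocity vanishes and the uniform superfluid becomes unstable.
For the ladder, Wu \textit{et al.}~\cite{Wu} obtained the exponents $z=2$ and $\nu=1/2$ from the Bogoliubov spectrum and this velocity.
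They found numerically that the mean bifurcation delay scales as $\tau_Q^{-1/2}$ and the mean vortex number as $\tau_Q^{-1/4}$, where $\tau_Q$ is the quench time, in agreement with the Kibble-Zurek mechanism (KZM)~\cite{Kibble,Zurek}.
The same exponents were measured in a shaken lattice~\cite{Clark} and found in simulations of spin-orbit coupled BECs~\cite{Ye}.
Feng \textit{et al.}~\cite{Feng} then observed that the domains grow coherently out of a band of unstable modes.

The KZM has since been extended from averages to distributions.
The kink number of the quantum Ising chain is Poisson-binomial~\cite{delCampo}, and a binomial law has been proposed for general continuous transitions~\cite{Gomez}.
Balducci \textit{et al.}~\cite{Balducci} derived the corresponding large deviations, whose cost is proportional to the mean defect number and quadratic near the mean.
These results rest on free fermions or on the assumption that defects form independently.
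An anomaly in the statistics, attributed to dynamics deep in the ordered phase, has been seen in a Rydberg chain~\cite{Balewski}.
For the superfluidity breakdown we are aware of no corresponding result.
\emph{What is the probability of a given delay and a given vortex number in a single run? Is it universal, and is it binomial?}

In this Letter, we answer these questions for the ladder of Ref.~\cite{Wu} in the limit of weak noise.
We start from the nonlinear lattice equation and use no freeze-out hypothesis.
As in Ref.~\cite{Wu}, the vortices are counted at the random time at which the chiral current has dropped by a preset amount.
We prove matching upper and lower bounds on the joint probability of the two observables.
The two scaling laws of Ref.~\cite{Wu} follow as the most probable outcome.
A logarithmic dependence of this outcome on the noise is familiar from other quenches~\cite{Lythe,Chesler}; the new result is the universal law of the deviations from it.

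Our method draws on the theory of random zeros.
The suppression of a band of Gaussian coefficients governs the deviations of the zeros of Gaussian entire functions, for which a cubic law is also known~\cite{NSV,Ghosh}.
Jensen's formula has been used to bound the number of real zeros of stationary Gaussian processes~\cite{Basu,Feldheim}, and Ref.~\cite{Feldheim} obtains lower bounds by imitating a pure wave.
These works on real zeros do not identify a rate function.
Here we obtain it explicitly, for a field that is not Gaussian and is observed at a stopping time.

\textit{Model and observables}.
We set $\hbar=1$ and consider a ring of $L$ rungs with the mean-field Hamiltonian
\begin{equation}
H=-J\sum_{l,\sigma}(\psi^*_{l+1,\sigma}\psi_{l,\sigma}+\mathrm{c.c.})
-K\sum_l(\psi^*_{l,R}\psi_{l,L}e^{il\phi}+\mathrm{c.c.})
+\frac g2\sum_{l,\sigma}|\psi_{l,\sigma}|^4 ,
\end{equation}
where $J,g>0$ and $0<\phi<\pi$.
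Let $\bar n$ be the number of atoms per rung, and define
\begin{equation}
U=g\bar n/2,\qquad J_1=2J\cos\tfrac\phi2,\qquad J_2=2J\sin\tfrac\phi2,\qquad K_c=J_2^2/J_1-U .
\end{equation}
The Meissner state loses its stability at $K=K_c$~\cite{Wei}, and we assume $K_c>0$.
The quench is $K(t)=K_c(1-t/\tau_Q)$, starting at $t_0=-\tau_Q$.

We write $\psi_{l,L/R}=\sqrt{\bar n/2}\,e^{\mp il\phi/2}e^{-i\int\mu\,dt}(1+u_{l,\pm})$, with $\mu=U-K-J_1$ and $u$ periodic in $l$.
The equation $i\dot\psi=\partial H/\partial\psi^*$ is then exactly
\begin{equation}\label{eq:gp}
i\dot u_\pm=(\hat a\mp\hat s)u_\pm+K(u_\pm-u_\mp)+U(u_\pm+u_\pm^*)+U\left(u_\pm^2+2|u_\pm|^2+|u_\pm|^2u_\pm\right).
\end{equation}
The operators $\hat a$ and $\hat s$ multiply the Fourier mode $q=2\pi k/L$ by $a_q=J_1(1-\cos q)$ and $s_q=J_2\sin q$.
The initial state is $u(t_0)=\delta\,\xi$, where $\xi$ consists of $2L$ independent standard complex Gaussians.

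The first observable is the delay.
Let $j_c$ be the chiral current, and $j_M$ its value in the Meissner state with the same atom number $N$.
The bifurcation time $\hat t$ is the first time at which $|\Delta j|=\eta^2$, where $\Delta j=1-j_c/j_M$.
The delay is $b_d=K_c-K(\hat t)$.

The second observable is the vortex number.
The rung current is proportional to $\frac12\mathrm{Im}[(1+u_{l,-}^*)(1+u_{l,+})]$, whose Fourier coefficients we call $c_k$.
We remove the lattice-scale noise with a low-pass filter,
\begin{equation}
v(\vartheta)=\sum_{|k|\le k_c}c_ke^{ik\vartheta},\qquad \vartheta=2\pi l/L .
\end{equation}
The cutoff $k_c$, given below, lies above the unstable band.
Neighboring current loops circulate in opposite senses, and each contains one node of the rung current.
We therefore define $N_v$ as the number of zeros of $v$ on the circle at time $\hat t$, counted with multiplicity.

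\textit{Landau critical velocity and gain}.
Write $u_\pm=(\rho_s\pm\rho_a)+i(\theta_s\pm\theta_a)$ with four real fields.
Collect their Fourier coefficients in $Z_q=(X,Y)$, with $X=(\theta_s,i\rho_a)$ and $Y=(\rho_s,-i\theta_a)$.
The linear part of Eq.~\eqref{eq:gp} becomes
\begin{equation}\label{eq:lin}
\dot X=-BY,\quad \dot Y=AX,\qquad
A=\begin{pmatrix}a_q&s_q\\ s_q&a_q+2K+2U\end{pmatrix},\quad
B=\begin{pmatrix}a_q+2U&s_q\\ s_q&a_q+2K\end{pmatrix}.
\end{equation}
With $\Delta=K_c-K$, we have $\det A=a_q[a_q/\cos^2\frac\phi2-2\Delta]$ and $\det B=\det A+4UK$.
The squared frequencies $\omega_\pm^2$ are the eigenvalues of $BA$.
For small $q$ and $\Delta$ one has $\omega_+^2\approx4K(K+U)$, and therefore
\begin{equation}\label{eq:soft}
\omega_-^2=\kappa^2q^2(Dq^2-\Delta)+O\big(q^2(q^2+|\Delta|)^2\big),\qquad
\kappa=\sqrt U\cot\tfrac\phi2,\quad D=J^2/J_1 .
\end{equation}
Before the transition, this gives the Landau critical velocity $v_L\approx\kappa\sqrt{-\Delta}$.
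After it, the mode $q$ grows at the rate $\gamma_q=\kappa|q|[\Delta-Dq^2]_+^{1/2}$, where $[y]_+=\max(y,0)$.
Its accumulated gain and the largest gain are
\begin{equation}
G_q(t)=\int_{t_0}^t\gamma_q\,dt'=\frac{2\kappa\tau_Q}{3K_c}|q|\,[\Delta-Dq^2]_+^{3/2},\qquad
G_*(t)=\max_qG_q(t)=\frac{\sqrt3\,\kappa\tau_Q}{8K_c\sqrt D}[\Delta]_+^2 .
\end{equation}
Let $\Lambda=\ln(\eta/\delta)$.
The largest gain reaches $\Lambda$ at $\Delta=b_*$, in a mode $q_*$ with $N_*$ nodes, where
\begin{equation}\label{eq:scales}
b_*=\left(\frac{8K_c\sqrt D}{\sqrt3\,\kappa}\,\frac{\Lambda}{\tau_Q}\right)^{1/2},\qquad
q_*=\frac12\sqrt{\frac{b_*}{D}},\qquad
N_*=\frac{Lq_*}{\pi}\propto L\left(\frac{\Lambda}{\tau_Q}\right)^{1/4}.
\end{equation}
In the variables $\beta=\Delta/b_*$ and $x=q/q_*$, all parameters drop out of the gain curve:
\begin{equation}
G_q=\Lambda f_\beta(x),\qquad f_\beta(x)=x\left[\frac{4\beta-x^2}{3}\right]_+^{3/2}.
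\end{equation}
The function $f_\beta$ has its maximum $\beta^2$ at $x=\sqrt\beta$.
It is concave for $x<\sqrt{3\beta}$ and convex beyond.
We put $k_*=N_*/2$ and $k_c=\lfloor x_ck_*\rfloor$, with any fixed $x_c>2$.

\textit{Kibble-Zurek statistics}.
We fix $J,U,\phi$ and an arbitrary $p>0$, and take the limit
\begin{equation}\label{eq:limit}
\eta=e^{-p\Lambda},\qquad \delta=e^{-(1+p)\Lambda},\qquad \Lambda\to\infty,\qquad
\ln L\ll\Lambda\ll\min(\tau_Q,N_*).
\end{equation}
This describes weak noise, a slow quench and many vortices; one example is $\tau_Q=\Lambda^5$, $L=\Lambda^3$.
The amplified noise would reach order one at $\Delta=\sqrt{1+p}\,b_*$.
For small $p$, the count is thus taken arbitrarily close to saturation on the Kibble-Zurek scale.

For $1\le\beta<x_c^2/4$ and $0<x<x_c$, let $h=\min\{1,f_\beta(x)\}$.
Let $T(y)=h+T'\,(y-x)$, where $T'=0$ if $f_\beta(x)\ge1$ and $T'=f'_\beta(x)$ otherwise.
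We call $(\beta,x)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\min\{T(0),T(x_c)\}>w_\beta\equiv\max\{0,\,2\beta^2-1-p\}.
\end{equation}
The level $w_\beta$ will bound the nonlinear terms.
For every $p$, all points with $\beta\ge1$ near $(1,1)$ are admissible.
For $p\ge1$, so is every point $(1,x)$ with $0<x\le1$.

\textbf{Theorem.}
\emph{For every admissible $(\beta,x)$,}
\begin{equation}\label{eq:ldp}
\PP\left(\left|\frac{b_d}{b_*}-\beta\right|<r,\ \left|\frac{N_v}{N_*}-x\right|<r\right)
=\exp\big\{-N_*\Lambda\,[I(\beta,x)+o(1)]\big\},
\end{equation}
\emph{where $o(1)$ vanishes in the limit \eqref{eq:limit} followed by $r\to0$. The rate function is}
\begin{equation}\label{eq:rate}
I(\beta,x)=\int_0^\infty[f_\beta(y)-h]_+\,dy=\frac45\,h\,(y_+-y_-)\left(\frac{\beta}{y_+y_-}-1\right),
\end{equation}
\emph{where $y_-\le y_+$ are the roots of $f_\beta(y)=h$.
Moreover, for fixed $r>0$ and large $\Lambda$, $\PP(b_d<(1-r)b_*)\le e^{-L^2\Lambda^2/3}$.}

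The closed form in Eq.~\eqref{eq:rate} follows from the primitive $-\frac35[(4\beta-y^2)/3]^{5/2}$ of $f_\beta$.
The integral has a simple meaning.
An atypical outcome requires anomalously weak noise in every mode that would otherwise reach the threshold too early, or would outgrow the mode with $xN_*$ nodes.
Reducing one complex Gaussian by a factor $e^{-G}$ has probability about $e^{-2G}$.
The main point of the proof is that no cheaper route exists.

\textbf{Corollary.}
\emph{In the limit \eqref{eq:limit}, for each sufficiently small fixed $d>0$,}
\begin{align}
\PP\big(|N_v/N_*-1|>d\big)&=\exp\Big\{-\tfrac{16}{9}\,d^3\,[1+O(d)]\,N_*\Lambda\Big\},\label{eq:cubic}\\
\PP\big(b_d/b_*>1+d\big)&=\exp\Big\{-\tfrac{4\sqrt6}{3}\,d^{3/2}\,[1+O(d)]\,N_*\Lambda\Big\}.\label{eq:delay}
\end{align}
In particular, $b_d/b_*\to1$ and $N_v/N_*\to1$ in probability.
With Eq.~\eqref{eq:scales}, this proves the exponents $1/2$ and $1/4$ and fixes both prefactors.

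No binomial law of mean $N_*[1+o(1)]$ is compatible with these results.
If it has too few trials, it forbids $N_v>(1+d)N_*$, which Eq.~\eqref{eq:ldp} allows.
Otherwise it gives $N_v=0$ a probability of at least $e^{-O(N_*/d)}$, as a Poisson law also does.
This is far larger than Eq.~\eqref{eq:cubic} permits.

\textit{Amplification of the noise}.
We write $F_1\preceq F_2$ for $F_1\le e^{o(\Lambda)}F_2$, and $F_1\doteq F_2$ if this holds in both directions.
All such estimates are uniform in the mode and in time, and they absorb fixed powers of $L$, $\tau_Q$ and $\Lambda$.
The letter $C$ denotes constants.
We fix $\beta_f<x_c^2/4$ with $w\equiv w_{\beta_f}<1$, and consider times up to the time $t_f$ at which $\Delta=\beta_fb_*$.
Note that $b_*\to0$, $t_f=O(\tau_Qb_*)$, and $\tau_Qb_*^2$ is a constant multiple of $\Lambda$.

If $n_{q,\pm}$ are the mode populations, the chiral current is proportional to $\sum_{q,\pm}\pm\sin(q\mp\phi/2)\,n_{q,\pm}$.
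Conservation of $N$ eliminates the mode $q=0$ and gives the exact identity
\begin{equation}\label{eq:Q}
\Delta j=\frac{L\bar n}{N}\sum_qQ_q(Z_q),\qquad
Q_q(Z)=(1-\cos q)|Z|^2-2\cot\tfrac\phi2\,\sin q\;\mathrm{Re}(X_1^*X_2+Y_1^*Y_2).
\end{equation}

\textbf{Lemma 1.}
\emph{(a) The propagator of Eq.~\eqref{eq:lin} from $t'$ to $t\ge t'$ has norm $\preceq e^{G_q(t)-G_q(t')}$.
(b) For $q\ge0$, the linear solution is $\delta\,\zeta_qz_q(t)$ plus a remainder of norm $\preceq\delta\|\xi\|$.
The $\zeta_q$ are independent standard complex Gaussians, whose real and imaginary parts are orthonormal coordinates of $\xi$.
The vector $z_q$ is deterministic.
Before a switching time $t_q$, which may be infinite, $z_q=0$ and $G_q=o(\Lambda)$.
After it,}
\begin{equation}\label{eq:z}
|z_q|\doteq|Y_2(z_q)|\doteq e^{G_q},\qquad Q_q(z_q)\doteq e^{2G_q},\qquad \frac{d}{dt}\ln Q_q(z_q)\succeq1 .
\end{equation}

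\textit{Proof.}
Each mode passes through at most three stages.

(i) \emph{Stable stage.}
The energy $E=X^\dagger AX+Y^\dagger BY$ obeys $\dot E=2\dot K(|X_2|^2+|Y_2|^2)\le0$, and $B$ is uniformly positive.
As long as $A\ge0$, we therefore have $|Y(t)|\le C|Z(t')|$, and by integration $|X(t)|\le C\tau_Q|Z(t')|$.
The mode $q=0$ and the modes $q\ge x_cq_*$ never leave this stage.

For the other modes, $q^2$ and $\Delta$ are $O(b_*)$ from then on.
Put $\tilde X=(X_1,X_2/s_q)$ and $\tilde Y=(Y_1,Y_2/s_q)$.
These obey Eq.~\eqref{eq:lin} with matrices $\tilde A,\tilde B$ whose upper and lower off-diagonal entries are $s_q^2$ and $1$.
Near $(q,K)=(0,K_c)$, the matrix $\tilde B$ is invertible, and $\tilde B\tilde A$ has the simple eigenvalues $\omega_\mp^2$ and a smooth eigenvector matrix $\mathsf O$.
Setting $\tilde X=\mathsf O(X_-,X_+)$ and $\tilde Y=-\tilde B^{-1}\mathsf O(Y_-,Y_+)$ gives
\begin{equation}
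\dot X_\pm=Y_\pm+O(|\tilde X|/\tau_Q),\qquad \dot Y_\pm=-\omega_\pm^2X_\pm+O(|\tilde Y|/\tau_Q).
\end{equation}
Let $\varepsilon=\max(\Lambda^{-1/4},b_*^{1/4})$, and let $t_q$ be the time at which $\gamma_q=\varepsilon b_*$.
We take $t_q=\infty$ if this does not occur before $t_f$.

(ii) \emph{Marginal stage.}
Until $t_q$, Eq.~\eqref{eq:soft} gives $|\omega_-^2|\le C\varepsilon^2b_*^2$.
Take the norm whose square is $|Y_-|^2+\varepsilon^2b_*^2|X_-|^2+|Y_+|^2+\omega_+^2|X_+|^2$.
It grows at a rate of at most $C[\varepsilon b_*+1/(\varepsilon\tau_Qb_*)]$.
The time integral of this rate is $O(\varepsilon\Lambda+1/\varepsilon)=o(\Lambda)$, and also $G_q=O(\varepsilon\Lambda)$.
The propagator through stages (i) and (ii) has determinant one, so its inverse has norm $\preceq1$ as well.

(iii) \emph{Unstable stage.}
After $t_q$, we have $\lambda\equiv(-\omega_-^2)^{1/2}=\gamma_q[1+o(1)]$.
Put
\[
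\Gamma=Y_-+\lambda X_-,\qquad \boldsymbol\Pi=(Y_--\lambda X_-,\ Y_++i\omega_+X_+,\ Y_+-i\omega_+X_+).
\]
In these coordinates the generator is $\mathrm{diag}(\lambda,-\lambda,i\omega_+,-i\omega_+)$ plus a perturbation of norm at most $C[|\dot\lambda|/\lambda+1/(\tau_Q\lambda)]$.
Since $\partial_K\omega_-^2=O(q^2)$, this is at most $\varepsilon_1\lambda$, with $\varepsilon_1=C/(\varepsilon^3\Lambda)\to0$.
Hence
\[
\left|\frac{d|\Gamma|}{dt}-\lambda|\Gamma|\right|\le\varepsilon_1\lambda(|\Gamma|+|\boldsymbol\Pi|),\qquad
\frac{d|\boldsymbol\Pi|}{dt}\le\varepsilon_1\lambda(|\Gamma|+|\boldsymbol\Pi|).
\]
Together with stages (i) and (ii), this proves (a).
It also shows that the cones $|\boldsymbol\Pi|\le2\varepsilon_1|\Gamma|$ and $|\boldsymbol\Pi|\le|\Gamma|$ are forward invariant.

Let $z_q$ be the solution with $\Gamma(t_q)=1$ and $\boldsymbol\Pi(t_q)=0$.
It stays in the narrow cone, so $|\Gamma|\doteq e^{G_q}$.
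The nonzero solutions with $\Gamma(t_f)=0$ never enter the wide cone.
They therefore grow by at most $e^{O(\varepsilon_1\Lambda)}$, and they span a three-dimensional space that is uniformly transverse to $z_q$ at $t_q$.
We decompose a general solution accordingly.
The coefficient of $z_q$ is a linear functional of $Z_q(t_0)$ of norm $\doteq1$.
The vectors $Z_q(t_0)$, $0<q<\pi$, are independent isotropic complex Gaussians.
After rescaling $z_q$ by a factor $\doteq1$, the coefficient is thus $\delta\,\zeta_q$.

It remains to evaluate the observables on $z_q$.
At $(0,K_c)$ the slow eigenvector is $(1,-1/A_0)$, with $A_0=2J_2^2/J_1$.
The second component of its image under $\tilde B^{-1}$ is $-[1/A_0+1/(2U)]/(2K_c)\neq0$.
In the narrow cone, $Y_-$ and $\lambda X_-$ equal $\frac12\Gamma[1+o(1)]$, while $X_+$ and $Y_+$ are $o(\Gamma)$.
So $|Y_2|$ is comparable to $q|\Gamma|$, and Eq.~\eqref{eq:Q} gives
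\[
Q_q(z_q)=q^2|X_-|^2\left[\tfrac12+\cot^2\tfrac\phi2+o(1)\right].
\]
Finally, $d\tilde X/dt=\mathsf O(Y_-,Y_+)=\lambda\tilde X+o(\lambda|X_-|)$, while $\tilde Y$ and $d\tilde Y/dt$ are $O(\lambda|X_-|)$.
Hence $\dot Q_q=[2+o(1)]\lambda Q_q$, which completes Eq.~\eqref{eq:z}. $\square$

We now restore the nonlinearity, and label the modes by $k$.
Let $\BB$ be the ball $\|\xi\|\le L\Lambda$.
The mean of $e^{\|\xi\|^2/2}$ is $4^L$, so $\PP(\xi\notin\BB)\le e^{-L^2\Lambda^2/3}$, which is negligible on the scale of Eq.~\eqref{eq:ldp}.
Define
\[
\sigma_k(t)=i\delta\,Y_2(z_k),\qquad \cQ(t)=2\delta^2\sum_{k>0}|\zeta_k|^2Q_k(z_k),\qquad \Phi=\delta e^{w\Lambda}.
\]

\textbf{Lemma 2.}
\emph{For $\xi\in\BB$, $t\le t_f$ and $k\ge0$, the solution of Eq.~\eqref{eq:gp} satisfies}
\begin{equation}\label{eq:nl}
c_k=\sigma_k\zeta_k+R_k,\qquad \left|\sqrt{|\Delta j|}-\sqrt{\cQ}\right|\preceq\Phi,\qquad |\dot c_k|\preceq\sqrt{\cQ}+\Phi .
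\end{equation}
\emph{Both $|R_k|$ and the Lipschitz constant of $R_k$ as a function of $\xi\in\BB$ are $\preceq\Phi$.}

\textit{Proof.}
We have $\max_q\gamma_q=(2/\sqrt3)\,\dot G_*\le2\dot G_*$.
By Lemma 1(a), the full linear propagator has norm $\preceq e^{2G_*(t)-2G_*(t')}$.
In the $\ell^2$ norm, the nonlinear term is bounded by $C\|u\|^2$ for $\|u\|\le1$.
With $W(t)=\sup_{t'\le t}e^{-G_*(t')}\|u(t')\|$, Duhamel's formula gives
\[
\|u-u_{\rm lin}\|\preceq W^2e^{2G_*(t)},\qquad W\preceq\delta+W^2e^{G_*(t_f)} .
\]
Since $w<1$, the quantity $\delta e^{G_*(t_f)}=e^{(\beta_f^2-1-p)\Lambda}$ is exponentially small.
A continuity argument then gives $W\preceq\delta$.
So $\|u-u_{\rm lin}\|$ and $\|u\|^2$ are $\preceq\delta^2e^{2\beta_f^2\Lambda}\le\Phi$.
For two solutions, the nonlinear terms differ by at most $C(\|u\|+\|u'\|)\|u-u'\|$.
The same argument therefore bounds the Lipschitz constants of $u-u_{\rm lin}$ and of any quadratic term.
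Since $c_k$ is $iY_2$ plus a quadratic term, the claims about $c_k$ and $R_k$ follow from Lemma 1(b).

By Eq.~\eqref{eq:z}, $\sqrt{\cQ}\doteq\max_k\delta|\zeta_kz_k|$.
Equation~\eqref{eq:Q} and $N/(L\bar n)=1+O(\delta\|\xi\|)$ then give $|\Delta j-\cQ|\preceq\Phi\sqrt{\cQ}+\Phi^2$, which implies the second claim.
The third follows from $|\dot c_k|\le C\|u\|$. $\square$

\textit{Vortex number and spectrum}.
The link between the vortex number and the amplitudes $c_k$ is the geometric mean, or Mahler measure,
\[
M(v)=\exp\int_0^{2\pi}\ln|v(\vartheta)|\,\frac{d\vartheta}{2\pi}.
\]
The next lemma is a quantitative form of the classical Sturm-Hurwitz theorem (see Ref.~\cite{Eremenko}).

\textbf{Lemma 3.}
\emph{If the real trigonometric polynomial $v$ has $2n$ zeros, then for every real $\chi$,}
\begin{equation}\label{eq:SH}
M(v)\le2\sum_{k=0}^{k_c}|c_k|\,e^{\chi(k-n)} .
\end{equation}

\textit{Proof.}
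For a Laurent polynomial $F$, let $m_F(\chi)$ be the mean of $\ln|F|$ on the circle $|z|=e^\chi$.
By Jensen's formula, $m_F$ is convex and piecewise linear, and its slope jumps by the number of zeros on that circle.

For $\chi\ge0$, take $F=\sum_{|k|\le k_c}c_kz^k$.
Since $v$ is real, $m_F$ is even, and its slope jumps by $2n$ at the origin.
Hence $m_F(\chi)\ge\ln M(v)+n\chi$.
The bound $|F|\le2\sum_{k\ge0}|c_k|e^{\chi k}$ gives Eq.~\eqref{eq:SH}.

For $\chi<0$, take $F=c_0/2+\sum_{k\ge1}c_kz^k$, so that $v=2\,\mathrm{Re}\,F$ on the unit circle.
We claim that $F$ has at most $n$ zeros in the open unit disk.
By Rouch\'e's theorem, adding a small real constant to $F$ neither lowers this number nor raises the number of zeros of $v$.
We may therefore assume $F\ne0$ on the circle.
The curve $F(e^{i\vartheta})$ then winds around the origin once for each zero in the disk, and each turn produces at least two zeros of $v$.
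This proves the claim.
It follows that $m_F(0)\le m_F(\chi)-n\chi$, and we conclude with $M(v)\le2e^{m_F(0)}$. $\square$

An atypical vortex number thus forces the geometric mean to be small.
We next bound the probability of this.

\textbf{Lemma 4.}
\emph{Let $w<h<1+p$ be fixed, and put $\ell=\delta e^{h\Lambda}$. Uniformly over deterministic times $t\le t_f$, with $\beta=\Delta(t)/b_*$,}
\begin{equation}\label{eq:small}
\PP\big(\xi\in\BB,\ M(v)\le\ell\big)\le\exp\Big\{-N_*\Lambda\Big[\int_0^\infty[f_\beta(y)-h]_+\,dy-o(1)\Big]\Big\}.
\end{equation}

\textit{Proof.}
The modes $k>0$ with $G_k>h\Lambda$ form a band of $n\le k_c$ consecutive integers, and we may assume $n\ge1$.
We condition on all coordinates of $\xi$ except the $\zeta_k$ in this band.
Following the idea of bandpass sampling~\cite{Kohlenberg}, we sample $v$ on two interleaved grids,
\[
\vartheta+2\pi j/n\quad\text{and}\quad\vartheta+1/k_c+2\pi j/n,\qquad 0\le j<n .
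\]
Call the $2n$ samples $v_j$.
On $\BB$ they satisfy $|v_j|\le1$.

First consider only the contribution of the band.
The discrete Fourier coefficient $k$ of the first grid is $c_ke^{ik\vartheta}+c_{k'}^*e^{-ik'\vartheta}$, where $k'$ is the unique band index with $k+k'\equiv0 \pmod n$.
The second grid gives the same expression at $\vartheta+1/k_c$.
This $2\times2$ system has a determinant of modulus $2\sin[(k+k')/2k_c]\ge1/k_c$.
So the sampling map $S$ from the band coefficients to the samples is invertible, with $\|S^{-1}\|\le Ck_c$.

Let $\sigma$ be the diagonal matrix of the $\sigma_k$ in the band.
By Lemma 2, the full sample vector is $S\sigma[\zeta+\varphi(\zeta)]$ plus a constant.
The Lipschitz constant of $\varphi$ is $\preceq e^{(w-h)\Lambda}$, and so is eventually below $1/2$.
Hence $\zeta\mapsto\zeta+\varphi(\zeta)$ has a $2$-Lipschitz inverse.
Restricted to $\BB$, the samples thus have a joint density of at most $(Ck_c)^{2n}\prod_k|\sigma_k|^{-2}$.

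For $0<\alpha<1$, convexity of the exponential gives
\[
M(v)^{-2n\alpha}\le\int_0^{2\pi}\prod_j|v_j|^{-\alpha}\,\frac{d\vartheta}{2\pi}.
\]
We take the expectation on $\BB$, use $\int_{-1}^1|y|^{-\alpha}dy=2/(1-\alpha)$, and apply Markov's inequality.
The probability in Eq.~\eqref{eq:small} is at most
\[
\left(\frac{2Ck_c\,\ell^\alpha}{1-\alpha}\right)^{2n}\prod_k|\sigma_k|^{-2}.
\]
For $1-\alpha=1/\ln(1/\ell)$ we have $\ell^\alpha=e\ell$, and the bound becomes $\exp[-2\sum_k(G_k-h\Lambda)+o(N_*\Lambda)]$.
This is a Riemann sum for Eq.~\eqref{eq:small}, because $2k_*=N_*$. $\square$

To use Lemma 4 at the random time $\hat t$, we need a continuity estimate of the type given in Ref.~\cite{Chern}.
If $v$ and $v'$ have degree at most $k_c$, then
\begin{equation}\label{eq:cont}
\sup|v'-v|\le\ell\,(Ck_c)^{-4k_c}\quad\text{and}\quad M(v)\le\ell\qquad\Longrightarrow\qquad M(v')\le e\ell .
\end{equation}
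To see this, let $e_0=\sup|v'-v|$, so that $|v'|\le|v|+e_0$.
The case $v\equiv0$ is trivial, and otherwise we may scale $v$ up until $M(v)=\ell$.
Then $|v|/\ell$ is a product of at most $2k_c$ factors $|e^{i\vartheta}-z_i|/\max(1,|z_i|)$.
The power $-1/2$ of each factor has a uniformly bounded mean.
By H\"older's inequality, so does $(\ell/|v|)^{1/4k_c}$.
Using $\ln(1+y)\le4k_c\,y^{1/4k_c}$, we obtain $\ln[M(v')/\ell]\le Ck_c(e_0/\ell)^{1/4k_c}$, which proves Eq.~\eqref{eq:cont}.

\textit{Upper bound on the probability}.
On $\BB$ we have $\sqrt{\cQ}\preceq\delta e^{G_*}$, and $\Phi$ is exponentially smaller than $\eta$.
By Eq.~\eqref{eq:nl}, the threshold cannot be reached while $\Delta<(1-r)b_*$.
This proves the last statement of the theorem.

Now take $\beta_f=\beta+r$, with $r$ small enough for the strict inequality \eqref{eq:adm} to hold with $w$ in place of $w_\beta$.
Suppose that $\xi\in\BB$ and $|b_d/b_*-\beta|<r$.
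Up to $\hat t$ we have $\sqrt{\cQ}\preceq\eta$, so
\begin{equation}\label{eq:env}
|c_k(\hat t)|\preceq\min\big(\delta e^{G_k(\hat t)},\eta\big)+\Phi .
\end{equation}
The line $T$ lies above both $w$ and $\min(1,f_\beta)$ on $[0,x_c]$.
This is clear if $f_\beta(x)\ge1$.
Otherwise $T$ is tangent to $f_\beta$, and $T(x_c)>0=f_\beta(x_c)$ forces $x$ to lie in the concave part of $f_\beta$.
Then $T\ge f_\beta$ on the concave part and at both ends of the convex part, hence everywhere.

Equation~\eqref{eq:env} therefore gives $|c_k(\hat t)|\preceq\delta e^{\Lambda[T(k/k_*)+Cr]}$.
Lemma 3, with $\chi=-\Lambda T'/k_*$ and $n=N_v/2$, yields
\begin{equation}\label{eq:key}
M\big(v(\hat t)\big)\preceq\delta\exp\big\{\Lambda\,[\,T(N_v/N_*)+Cr\,]\big\}.
\end{equation}
If $|N_v/N_*-x|<r$, the right-hand side is at most $\delta e^{(h+Cr)\Lambda}$, with a larger $C$.

The derivatives $\dot c_k$ are bounded.
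By Eq.~\eqref{eq:cont}, a bound of the same form then holds at the nearest point of a deterministic time grid with $\exp[O(k_c\ln k_c+\Lambda)]=e^{o(N_*\Lambda)}$ points.
We apply Lemma 4 at each grid point in the window $|\Delta/b_*-\beta|\le r$ and sum.
The result is $\exp\{-N_*\Lambda[I-O(r)-o(1)]\}$, which is the upper bound in Eq.~\eqref{eq:ldp}.
Because $T$ is linear, the same bound holds for the one-sided event $N_v\le xN_*$ if $T'\ge0$, and for $N_v\ge xN_*$ if $T'\le0$.

\textit{Lower bound on the probability}.
We construct a run in which a short wave packet triggers the threshold, while a weaker uniform wave sets the vortex number.
By the continuity of $I$, we may assume $\beta>1$.
Let $t_\beta$ be the time at which $\Delta=\beta b_*$.
Take $\beta_f$ slightly above $\beta$, and choose a fixed $\epsilon>0$ with $h-2\epsilon>w$.
The target profile is
\begin{equation}
V(\vartheta)=\delta e^{(h-\epsilon)\Lambda}\cos n\vartheta+\mathcal A\cos(k_0\vartheta)\cos^{2m}(\vartheta/2),
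\end{equation}
where $n=\lfloor xk_*\rfloor$, $k_0=\lfloor\sqrt\beta\,k_*\rfloor$ and $m=\lfloor\varrho k_*\rfloor$.
The constant $\varrho>0$ is chosen so that $f_\beta>1$ on $[\sqrt\beta-2\varrho,\sqrt\beta+2\varrho]$.

Let $V_k$ be the Fourier coefficients of $V$.
Put $\zeta_k^0=V_k/\sigma_k(t_\beta)$ where $V_k\ne0$, and $\zeta_k^0=0$ elsewhere.
Choose $\mathcal A>0$ so that $\cQ(t_\beta)=\eta^2$ at $\zeta=\zeta^0$.
Since $\sqrt{\cQ}\doteq\max_k|\sigma_k\zeta_k|$, we have $\mathcal A\doteq\eta$.
Every mode in $V$ has more gain than it needs, so $|\zeta_k^0|\le1$.

Consider the event that
\begin{equation}
|\zeta_k-\zeta_k^0|\le\min\big\{1,\ e^{(h-2\epsilon)\Lambda-G_k(t_\beta)}\big\}
\end{equation}
for all modes with $t_k\le t_f$, and that the other coordinates of $\xi$ have norm at most $L\Lambda/2$.
This event lies in $\BB$.
By independence, its probability is at least
\begin{equation}\label{eq:low}
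\exp\Big\{-N_*\Lambda\Big[\int_0^\infty[f_\beta(y)-h+2\epsilon]_+\,dy+o(1)\Big]\Big\}.
\end{equation}

We first locate $\hat t$ on this event.
Let $\Phi'=\delta e^{(h-2\epsilon)\Lambda}\ge\Phi$.
Since $\sqrt{\cQ}$ is a seminorm in $\zeta$, we have $|\sqrt{\cQ(t_\beta)}-\eta|\preceq\Phi'$.
By Lemma 1, $\cQ$ is nondecreasing, with logarithmic derivative $\succeq1$.
Equation~\eqref{eq:nl} then gives $|\hat t-t_\beta|\preceq\Phi'/\eta$, so that $b_d/b_*\to\beta$.
Between these two times $|\dot c_k|\preceq\eta$, and therefore $|c_k(\hat t)-V_k|\preceq\Phi'$ for all $k\le k_c$.

We next count the zeros.
Let $\vartheta_0=(8\Lambda/m)^{1/2}$, which tends to zero because $\Lambda\ll N_*$.
For $\vartheta_0\le|\vartheta|\le\pi$, the bound $\cos^{2m}(\vartheta/2)\le e^{-m\vartheta^2/4}$ shows that the packet and its derivative are $\preceq\delta$.
On this arc, $v/(\delta e^{(h-\epsilon)\Lambda})$ and its derivative are exponentially close to $\cos n\vartheta$ and its derivative.
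So $v$ has $2n[1+o(1)]$ zeros there.

For the remaining arc, choose $\vartheta_1\in[\vartheta_0,2\vartheta_0]$ with $|\cos n\vartheta_1|=1$, so that $|v(\vartheta_1)|\ge\delta$.
On the complex disk $|\vartheta-\vartheta_1|\le6\vartheta_0$ we have $|v|\le e^{6k_c\vartheta_0}$.
By Jensen's formula, the concentric disk of half the radius contains at most $[6k_c\vartheta_0+\ln(1/\delta)]/\ln2=o(N_*)$ zeros.
This disk covers the arc $|\vartheta|\le\vartheta_0$, so $N_v/N_*\to x$.
Letting $\epsilon\to0$ in Eq.~\eqref{eq:low} completes the proof of the theorem. $\square$

\textit{Universal tails}.
To prove the corollary, we use $f_\beta(y)=\beta^2f_1(y/\sqrt\beta)$ and $f_1(y)=1-\frac43(y-1)^2+O(|y-1|^3)$.
For $\beta-1=O(d_0^2)$, a band $[y_-,y_+]$ of small half-width $d_0$ is centered at $1+O(d_0^2)$ and costs $I=\frac{16}{9}d_0^3[1+O(d_0)]$.

If $b_d>(1+d)b_*$, then $M(v)\preceq\eta$ at the deterministic time $t_{1+d}$, and Lemma 4 applies with $h$ arbitrarily close to $1$.
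The corresponding band has $d_0^2=\frac32d\,[1+O(d)]$.
The theorem at $x=\sqrt\beta$ supplies the matching lower bound, and Eq.~\eqref{eq:delay} follows.

For Eq.~\eqref{eq:cubic}, delays above $(1+d^2)b_*$ are negligible by Eq.~\eqref{eq:delay}, because $4\sqrt6/3>16/9$.
We cover the remaining delays by finitely many windows and apply the one-sided upper bounds at $x=1\pm d$.
The band contains $x$, so $d_0\ge d-O(d^2)$.
The theorem at $\beta=1$ shows that this bound is attained. $\square$

\textit{Summary and discussion}.
We have obtained the joint law of the bifurcation delay and the vortex number to leading exponential order.
The Kibble-Zurek laws of Ref.~\cite{Wu} are its most probable outcome.
Deviations are more strongly suppressed than for independent defects, by a factor $\Lambda$ in the exponent, and their cost is cubic.
The reason is collective: to change the vortex density, a whole band of amplified modes must start anomalously weak.
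The ladder enters the proof only through Lemmas 1 and 2.
We therefore expect the same function $I$ for spin-orbit coupled and shaken BECs, whose soft mode also has the form \eqref{eq:soft}, although we have not proved those lemmas for them.

The result has definite limits.
It concerns mean-field dynamics with Gaussian initial noise, and a threshold that vanishes as a power of the noise, however small that power is.
It does not cover the saturated stage, non-admissible outcomes, or subexponential prefactors.
The count uses a low-pass filter, whereas Ref.~\cite{Wu} uses an amplitude cut.

Finally, we comment on experimental tests.
The limit \eqref{eq:limit} is asymptotic, and at the moderate gains of present experiments the corrections may be sizable.
The simplest test concerns the typical outcome.
Equation~\eqref{eq:scales} and the corollary give $N_v/L\simeq(2\pi)^{-1}\sqrt{b_d/D}$, a relation that involves neither the noise, the interaction nor the quench time.
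The tails require repeated runs on a ladder such as that of Ref.~\cite{Atala}.
There, the signature would be a vortex-number histogram whose tails become steeper when the noise is reduced at fixed $N_*$.

\end{document}
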